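\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\CAP}{\mathrm{Cap}}
\newcommand{\rr}{\mathbb{R}}
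\newcommand{\sph}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cd}{\mathrm{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Isoperimetric comparison for non-symmetric operators]{Sharp isoperimetric comparison for non-symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curvature-dimension bound on a drifted Laplacian with non-gradient drift gives no lower bound on the weighted Ricci tensor of its invariant measures. We prove that their isoperimetric profiles nevertheless satisfy the sharp differential inequality of the symmetric theory, on any complete manifold and with no growth condition on the drift. In particular, the L\'evy--Gromov inequality holds for non-reversible diffusions. As a geometric application, a complete $m$-manifold with $\ric+\frac12L_Xg\geq(m-1)g$ for some divergence-free vector field $X$ is compact, and its diameter and volume are at most those of the unit sphere, with equality only for the sphere. Gromov's precompactness theorem extends in the same way. The proof uses the heat flow and requires neither existence nor regularity of isoperimetric regions.
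\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, $m$-dimensional Riemannian manifold without boundary, and let $X$ be a smooth vector field on $M$. The curvature of the $X$-Laplacian $\Delta_Xu=\Delta u-\la X,\nabla u\ra$ is measured by the Bakry--\'Emery tensors
\[
\ric_X=\ric+\frac12L_Xg,\qquad \ric_{X,n}=\ric_X-\frac1{n-m}X^\flat\otimes X^\flat .
\]
If $X=\nabla f$, the operator is symmetric with respect to $\vol_f=e^{-f}\vol$, and the geometry of this measure is well understood. Some of the strongest results are isoperimetric. They include the L\'evy--Gromov inequality \cite[Appendix C]{Gr} and the second order differential inequality for the isoperimetric profile, which goes back to C. Bavard and P. Pansu \cite{BP} and was established for weighted manifolds by V. Bayle \cite{Ba}. Sharp bounds for diameters, volumes, eigenvalues and capacities follow from them. See \cite{APPS,CM,Kl,Mi,NW} for later developments.

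For a general drift, no measure is given in advance. L.F. Pessoa, S. Pigola and A.G. Setti \cite{PPS} have proposed to base the theory on \emph{$X$-invariant measures}, that is, on measures $\mu=\vol_f$ such that $\int\Delta_X\vp\,d\mu=0$ for all $\vp\in C_c^\infty(M)$. Writing $\div_f=e^f\div(e^{-f}\,\cdot\,)$, this means that
\begin{equation}\label{eq:inv}
\div_fZ=0,\qquad\text{where } Z=X-\nabla f .
\end{equation}
They show that such measures always exist, that they satisfy the Bishop--Gromov inequality under a lower bound on $\ric_{X,n}$ (see also D. Bakry and Z. Qian \cite{BQ}), and that they are finite if $\ric_X$ has a positive lower bound.

These results concern balls, and it is natural to ask whether sharp comparison holds for arbitrary sets. The difficulty is that $f$ is determined by a global equation, and a bound on $\ric_{X,n}$ gives no lower bound on $\ric_f=\ric+\Hess f$; see Example \ref{ex:negative}. Thus the Heintze--Karcher inequality, optimal transport and needle decompositions, which all control the measure along individual geodesics, do not apply to $\mu$. The semigroup method of D. Bakry and M. Ledoux \cite{BL} does not depend on symmetry, and it also extends to evolving metrics \cite{Li}, but it compares $\mu$ with the Gaussian measure and does not see the dimension.

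In this paper we show that the sharp, finite-dimensional comparison does hold. It even holds under a second hypothesis, in which the size of the non-gradient part $Z$ of the drift plays no role.

\subsection{Main results}
The two hypotheses can be stated together.

\begin{definition}\label{def:C}
Let $\kappa\in\rr$ and $\max\{m,2\}\leq n\leq+\infty$. An $X$-invariant measure $\mu=\vol_f$ satisfies the condition $\Cd(\kappa,n)$ if
\begin{equation}\label{eq:C}
\ric_X-\frac1{n-m}Y^\flat\otimes Y^\flat\geq\kappa g\qquad\text{either with } Y=X\text{ or with }Y=\nabla f .
\end{equation}
The term containing $Y$ is omitted if $n=+\infty$. If $n=m$, it is omitted and we require $Y\equiv0$.
\end{definition}

For $Y=X$, this is the usual curvature-dimension condition $\ric_{X,n}\geq\kappa g$. For $Y=\nabla f$, it reads $\ric_{\nabla f,n}+\frac12L_Zg\geq\kappa g$. In other words, the weighted manifold satisfies the curvature-dimension condition up to an arbitrary infinitesimal measure-preserving diffeomorphism.

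Let $P_t$ be the minimal semigroup generated by $\Delta_X$. We call $\mu$ \emph{stationary} if $\int P_tu\,d\mu=\int u\,d\mu$ for every Borel function $u\geq0$ and every $t>0$. Denote by $\Per(E)$ the $\mu$-perimeter of a Borel set $E$, which is the weighted area of $\partial E$ when the latter is smooth. We take the \emph{isoperimetric profile} of $\mu$ in its lower semicontinuous form
\[
I(v)=\lim_{\e\to0^+}\inf\{\Per(E):\ |\mu(E)-v|<\e\},\qquad 0\leq v\leq\mu(M),\quad v<+\infty .
\]
Thus $\Per(E)\geq I(\mu(E))$ whenever $\mu(E)<+\infty$.

\begin{theoremA}\label{th:A}
Let $\mu$ be a stationary $X$-invariant measure satisfying $\Cd(\kappa,n)$. Then
\begin{equation}\label{eq:ODE}
I\,I''+\frac{(I')^2}{n-1}\leq-\kappa\qquad\text{on }\{I>0\}
\end{equation}
in the viscosity sense. That is, if a $C^2$ function $\psi$ satisfies $\psi\leq I$ near $v_0$ and $\psi(v_0)=I(v_0)>0$, then $\psi$ satisfies \eqref{eq:ODE} at $v_0$.

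Stationarity is automatic if $\kappa>0$, or if $\mu(M)<+\infty$, or if $Y=X$ and $n<+\infty$.
\end{theoremA}

In particular, if $\ric_{X,n}\geq\kappa g$ with $n$ finite, then \eqref{eq:ODE} holds for \emph{every} invariant measure. For $\kappa=0$ it says that $I^{n/(n-1)}$ is concave on each interval where it is positive. In general stationarity cannot be dropped, see Example \ref{ex:stationary}.

\begin{remark}
Isoperimetric regions need not exist when $\mu(M)=+\infty$. For the Riemannian measure of a non-collapsed manifold with Ricci curvature bounded below, \eqref{eq:ODE} was obtained in \cite{APPS} by working on non-smooth limit spaces. Theorem \ref{th:A} gives a proof that stays on $M$ and covers all weights. With $X=0$, it also applies to $u\,\vol$ for every positive harmonic function $u$, with the same $\kappa$ and with $n=m$.
\end{remark}

For $2\leq n<+\infty$, define the spherical profile $J_n$ by
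\[
v_n(r)=\frac{\int_0^r\sin^{n-1}t\,dt}{\int_0^\pi\sin^{n-1}t\,dt},\qquad J_n(v_n(r))=v_n'(r),\qquad 0\leq r\leq\pi .
\]

\begin{theoremA}[L\'evy--Gromov for non-symmetric operators]\label{th:B}
Let $\mu=\vol_f$ be an $X$-invariant measure satisfying $\Cd(n-1,n)$ with $n<+\infty$. Then $M$ is compact, $\diam(M)\leq\pi$ and, with the normalization $\mu(M)=1$,
\begin{equation}\label{eq:LG}
\Per(E)\geq J_n(\mu(E))\qquad\text{for every Borel set }E\subset M .
\end{equation}
If $\diam(M)=\pi$, or if equality holds in \eqref{eq:LG} for a set with $0<\mu(E)<1$, then $n=m$, $(M,g)$ is the unit sphere, $f$ is constant and $X$ is a Killing field.
\end{theoremA}

\subsection{Divergence-free drifts}
If $\div X=0$, the Riemannian measure is $X$-invariant, and we may take $Y=\nabla f=0$ and $n=m$. A bound on the infinite-dimensional tensor $\ric_X$ then has $m$-dimensional consequences.

\begin{theoremA}[Bonnet--Myers and Bishop]\label{th:C}
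Let $(M,g)$ be a complete manifold of dimension $m\geq2$. Assume that
\[
\ric+\frac12L_Xg\geq(m-1)g
\]
for some smooth vector field with $\div X=0$. Then $M$ is compact, its normalized Riemannian measure satisfies \eqref{eq:LG} with $n=m$, and
\[
\diam(M)\leq\pi,\qquad\vol(M)\leq\vol(\sph^m).
\]
Equality holds in either bound if and only if $(M,g)$ is the unit sphere, and then $X$ is a Killing field.
\end{theoremA}

Under these assumptions, it was proved in \cite[Corollary 7.5]{PPS} that $\vol(M)<+\infty$. The Myers-type theorems for $\ric_X$ in \cite{FG,Lim,Wu} assume a bound on the drift, and the resulting diameter estimates depend on that bound. Some hypothesis on $X$ is needed, as the Gaussian soliton shows.

For lower bounds of any sign, we obtain extensions of the isoperimetric inequality of S. Gallot \cite{Ga} and of Gromov's precompactness theorem \cite{Gr}.

\begin{theoremA}\label{th:D}
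Given $2\leq n<+\infty$, $\kappa\in\rr$ and $D>0$, there is $c=c(n,\kappa,D)>0$ with the following property. If $\diam(M)\leq D$ and $\mu$ is an $X$-invariant probability measure satisfying $\Cd(\kappa,n)$, then
\[
I(v)\geq c\min\{v,1-v\}^{\frac{n-1}n},\qquad0\leq v\leq1 .
\]
In particular, the closed $m$-manifolds with $\diam(M)\leq D$ and $\ric_X\geq\kappa g$ for some divergence-free $X$ have uniformly bounded volume and form a precompact set in the Gromov--Hausdorff topology.
\end{theoremA}

The classical proofs cannot be adapted to this class. Indeed, volume doubling and the splitting theorem both fail under the assumptions $\ric_X\geq0$ and $\div X=0$; see Example \ref{ex:doubling}. The constant in Theorem \ref{th:D} is not optimal, and we do not obtain non-symmetric versions of the sharp inequalities involving the diameter \cite{Mi} or the asymptotic volume ratio \cite{Br}.

\subsection{The method}
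The reason to expect Theorem \ref{th:A} is the following. Suppose that a smooth compact hypersurface $\Sigma$, with unit normal $\nu$, bounds an isoperimetric region. The flow of $Z$ preserves $\mu$, so it preserves the weighted area of $\Sigma$ to first order. This says that $L_Zg(\nu,\nu)$ has mean zero on $\Sigma$. Hence $\ric_f$ can be replaced by $\ric_X$ in the second variation of area along $\nu$.

On a noncompact manifold this argument breaks down: $\Sigma$ may not exist, and if it does, it may be unbounded and $Z$ need not be integrable on it. We therefore take an \emph{almost} optimal set, evolve its characteristic function by $P_t$, and apply the isoperimetric inequality to all the level sets of the solution. Near-optimality forces two Gaussian inequalities of Bakry and Ledoux to be almost equalities. This determines the measures of the level sets and their average mean curvature, with errors that do not depend on the set, on the manifold or on $X$.

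\subsection{Organization of the paper}
Section \ref{sec:semigroup} collects what we need about $P_t$ and proves the stationarity criteria. Section \ref{sec:heat} contains the estimates along the heat flow. Theorem \ref{th:A} is proved in Section \ref{sec:profile}. In Section \ref{sec:geometry} we deduce Theorems \ref{th:B}, \ref{th:C} and \ref{th:D}, together with sharp potential-theoretic bounds for $\Delta_X$. The examples are in Section \ref{sec:examples}.

\section{The semigroup and its invariant measures}\label{sec:semigroup}

In this section and in the next two, $\mu=\vol_f$ is an $X$-invariant measure satisfying $\Cd(\kappa,n)$. In particular, $\ric_X\geq\kappa g$. We write $\Box=\partial_t-\Delta_X$.

The semigroup $P_t$ is the increasing limit of the Dirichlet semigroups $P_t^\Omega$ of an exhaustion by smooth precompact domains, and it has a positive kernel. For $\vp\in C_c^\infty(M)$, the function $P_t\vp$ is smooth on $M\times[0,+\infty)$ and $\partial_tP_t\vp=\Delta_XP_t\vp=P_t\Delta_X\vp$. We use two well-known consequences of completeness and of $\ric_X\geq\kappa g$, valid for an arbitrary smooth drift (see \cite[Chapter 2]{Wa}):
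\begin{equation}\label{eq:known}
P_t1=1,\qquad|\nabla P_t\vp|\leq e^{-\kappa t}P_t|\nabla\vp|\quad\text{for }\vp\in C_c^\infty(M).
\end{equation}
We also recall the Bochner formula: if $\Box u=0$, then
\begin{equation}\label{eq:bochner}
\tfrac12\Box|\nabla u|^2=-|\Hess u|^2-\ric_X(\nabla u,\nabla u).
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $w$ be bounded and locally Lipschitz on $M\times[t_1,t_2]$, and let $F$ be locally integrable and bounded from above. If $\Box w\leq F$ in the sense of distributions, then
\[
w(t_2)\leq P_{t_2-t_1}w(t_1)+\int_{t_1}^{t_2}P_{t_2-t}F(t)\,dt .
\]
\end{lemma}

\begin{proof}
Replacing $F$ by $\max\{F,-j\}$ and letting $j\to+\infty$, we may assume that $F$ is bounded. Since $P_t1=1$, we may subtract an affine function of $t$ from $w$ and assume that $w\leq0$ and $F\leq0$. The weak maximum principle on $\Omega\times[t_1,t_2]$ then gives the inequality with $P^\Omega$ in place of $P$. Let $\Omega\uparrow M$.
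\end{proof}

The next result proves the last assertion of Theorem \ref{th:A}.

\begin{proposition}\label{prop:stationary}
The measure $\mu$ is stationary in each of the following cases:
\begin{itemize}
\item[(a)] $\mu(M)<+\infty$, which always holds if $\kappa>0$;
\item[(b)] $Y=X$ and $n<+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:inv} we have $\Delta_Xu=\div_f(\nabla u-uZ)$. If $0\leq\vp\in C_c^\infty(\Omega)$, then $P^\Omega_t\vp$ is nonnegative and vanishes on $\partial\Omega$, so the divergence theorem shows that $\int P_t^\Omega\vp\,d\mu$ is non-increasing. It follows that
\begin{equation}\label{eq:sub}
\int P_tu\,d\mu\leq\int u\,d\mu\qquad\text{for every Borel function }u\geq0 .
\end{equation}

(a) If $\mu$ is finite and $0\leq u\leq1$, we apply \eqref{eq:sub} to $u$ and to $1-u$, and equality follows from $P_t1=1$. Finiteness for $\kappa>0$ is proved in \cite[Theorem 7.4]{PPS}.

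(b) We construct cut-off functions by the heat flow, as in \cite{MN}. Fix $o\in M$. Given $R>0$, choose $\zeta\in C_c^\infty(M)$ with $0\leq\zeta\leq1$, $|\nabla\zeta|\leq1$ and $\zeta=1$ on $B_R(o)$, and put $w=P_t\zeta$. By \eqref{eq:bochner} and \eqref{eq:C},
\[
\Box\big(e^{2\kappa t}|\nabla w|^2\big)\leq-\frac2ne^{2\kappa t}(\Delta_Xw)^2 .
\]
Since $P_{t-s}\Delta_Xw(s)=\Delta_Xw(t)$, Jensen's inequality and Lemma \ref{lem:comparison} give
\[
\frac2n\,(\Delta_Xw(t))^2\int_0^te^{2\kappa s}ds\leq\frac2n\int_0^te^{2\kappa s}P_{t-s}\big[(\Delta_Xw(s))^2\big]ds\leq1 .
\]
Thus $|\Delta_Xw(t)|\leq C/\sqrt t$ and $|w(t)-\zeta|\leq2C\sqrt t$ for $t\leq1$, with $C=C(n,\kappa)$. Fix $t$ with $2C\sqrt t\leq1/4$, and compose $w(t)$ with a fixed smooth function equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,+\infty)$. We obtain $\zeta_R\in C_c^\infty(M)$, equal to $1$ on $B_R(o)$, such that $\zeta_R$, $|\nabla\zeta_R|$ and $\Delta_X\zeta_R$ are bounded independently of $R$.

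Now let $u=P_t\vp$ with $\vp\in C_c^\infty(M)$. By \eqref{eq:known} and \eqref{eq:sub}, the functions $u$, $|\nabla u|$ and $\Delta_Xu$ are integrable, locally uniformly in $t$. Letting $R\to+\infty$ in $\int\Delta_X(\zeta_Ru)\,d\mu=0$ gives $\int\Delta_Xu\,d\mu=0$. Hence $\int P_t\vp\,d\mu$ does not depend on $t$, which proves stationarity.
\end{proof}

\section{Estimates along the heat flow}\label{sec:heat}

From now on $\mu$ is stationary. Let $\Phi$ be the standard Gaussian distribution function, let $h=\Phi^{-1}:(0,1)\to\rr$, and let $\U=\Phi'\circ h$, extended by $\U(0)=\U(1)=0$. The function $\U$ is concave, and
\begin{equation}\label{eq:U}
h'=\frac1\U,\qquad\U''=-\frac1\U,\qquad\U(s)\geq\frac12\min\{s,1-s\},\qquad\int_0^1h\,ds=0,\qquad\int_0^1h^2ds=1 .
\end{equation}
Moreover, $h\in L^q(0,1)$ for every finite $q$. Set
\[
\tau=\tau(t)=\Big(2\int_0^te^{-2\kappa s}ds\Big)^{1/2},\qquad\text{so that}\quad\tau\tau'=e^{-2\kappa t},\quad\tau^2=2t+O(t^2).
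\]
Let $u_0\in C_c^\infty(M)$ be non-constant with $0\leq u_0\leq1$, and let $u=P_tu_0$. Then $0<u<1$ for $t>0$, and we define
\[
a=e^{\kappa t}|\nabla u|,\qquad b=\frac{\U(u)}{\tau},\qquad\theta=\frac ab .
\]
The function $a$ is locally Lipschitz, and $a\leq P_t|\nabla u_0|$ by \eqref{eq:known}. Where $\nabla u\neq0$ we put
\[
\nu=\frac{\nabla u}{|\nabla u|},\qquad H=\frac{\Delta_Yu-\Hess u(\nu,\nu)}{|\nabla u|},
\]
with $Y$ as in \eqref{eq:C}, and we put $H=0$ elsewhere. Up to sign, $H$ is the $Y$-weighted mean curvature of the level sets of $u$.

The inequalities \eqref{eq:BL} below are due to Bakry and Ledoux \cite{BL}. We include a proof to make clear that symmetry is not needed.

\begin{proposition}\label{prop:heat}
In the sense of distributions on $M\times(0,+\infty)$,
\begin{equation}\label{eq:ab}
\Box a\leq-\frac{aH^2}{n-1},\qquad\Box b=-\frac{\tau'}{\tau}\,\frac{b^2-a^2}{b}.
\end{equation}
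Moreover, for every $t>0$,
\begin{gather}
\int a(t)\,d\mu+\frac1{n-1}\int_0^t\!\!\int aH^2\,d\mu\,ds\leq\int|\nabla u_0|\,d\mu,\label{eq:dissipation}\\
a\leq b\leq P_t\Big(|\nabla u_0|+\frac{\U(u_0)}{\tau}\Big).\label{eq:BL}
\end{gather}
\end{proposition}

\begin{proof}
Where $\nabla u\neq0$, the difference $|\Hess u|^2-|\nabla|\nabla u||^2$ is at least the squared norm of the restriction of $\Hess u$ to $\nu^\perp$. By \eqref{eq:C} and the Cauchy--Schwarz inequality,
\begin{align*}
|\Hess u|^2-|\nabla|\nabla u||^2+(\ric_X-\kappa g)(\nabla u,\nabla u)&\geq\frac{(\Delta u-\Hess u(\nu,\nu))^2}{m-1}+\frac{\la Y,\nabla u\ra^2}{n-m}\\
&\geq\frac{H^2|\nabla u|^2}{n-1}.
\end{align*}
Here a fraction with zero denominator has zero numerator and is omitted. Together with \eqref{eq:bochner}, this shows that the smooth function $a_\e=(a^2+\e)^{1/2}$ satisfies $a_\e\Box a_\e\leq-a^2H^2/(n-1)$ everywhere. Dividing by $a_\e$ and letting $\e\to0$, we obtain by monotone convergence the first relation in \eqref{eq:ab}, including the local integrability of its right-hand side. Lemma \ref{lem:comparison} and stationarity then give \eqref{eq:dissipation}. The second relation in \eqref{eq:ab} follows from $\Box\,\U(u)=|\nabla u|^2/\U(u)$.

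To prove \eqref{eq:BL}, replace $u$ by the solution $\e+(1-2\e)u$; we let $\e\to0$ at the end. Now $b\to+\infty$ uniformly as $t\to0$, while $a$ is bounded. By \eqref{eq:ab} and Kato's inequality, $\Box(a-b)_+\leq0$. Since $(a-b)_+$ is bounded and vanishes for small $t$, Lemma \ref{lem:comparison} gives $a\leq b$. Consequently the bounded function $\Box\,\U(u)=\tau'a^2/b$ is at most $\tau'a$. Another application of Lemma \ref{lem:comparison} yields
\[
\U(u(t))\leq P_t\,\U(u(0))+\int_0^t\tau'(s)P_{t-s}a(s)\,ds\leq P_t\,\U(u(0))+\tau(t)P_t|\nabla u(0)| .\qedhere
\]
\end{proof}

Thus $0\leq\theta\leq1$. We show next that if $\theta$ is close to $1$ on average, then its gradient is small. This estimate will replace an integration by parts which is not available for a non-symmetric operator.

\begin{lemma}\label{lem:theta}
Let $0<t_1<t_2$, and assume that $\int b\,d\mu\leq\Lambda$ and $\int(b-a)\,d\mu\leq\delta$ for all $t\in[t_1,t_2]$. Then
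\[
\int_{t_1}^{t_2}\!\!\int b\,|\nabla\theta|\,d\mu\,dt\leq2\,\frac{\tau(t_2)}{\tau(t_1)}\,\Lambda^{1/4}\,\delta^{3/4}\,(t_2-t_1)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ab},
\[
\Box(\tau^2b)=\tau\tau'b\,(1+\theta^2)\geq0,\qquad\Box\big(\tau^2(b-a)\big)\geq\tau\tau'b\,(1-\theta)^2\geq0 .
\]
Let $q=1-\theta+\e$ with $\e>0$. Then $F=\tau^2b$ and $G=\tau^2bq$ are positive, locally Lipschitz supersolutions, and they are bounded on $M\times[t_1,t_2]$. By the chain rule,
\[
\Box\sqrt{FG}\geq\frac14\sqrt{FG}\,\Big|\nabla\log\frac GF\Big|^2=\frac14\tau^2b\,q^{-3/2}|\nabla\theta|^2 .
\]
Apply Lemma \ref{lem:comparison} to $-\sqrt{FG}$, discard the term at time $t_1$, and integrate using stationarity. This gives
\[
\tau(t_1)^2\int_{t_1}^{t_2}\!\!\int b\,q^{-3/2}|\nabla\theta|^2d\mu\,dt\leq4\tau(t_2)^2\int b\sqrt q\,d\mu\,\Big|_{t=t_2}\leq4\tau(t_2)^2\Lambda^{1/2}(\delta+\e\Lambda)^{1/2}.
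\]
On the other hand, $\int b\,q^{3/2}d\mu\leq\sqrt{1+\e}\,(\delta+\e\Lambda)$ at each time. The conclusion follows from the Cauchy--Schwarz inequality on letting $\e\to0$.
\end{proof}

Finally, we record how the initial data will be chosen.

\begin{lemma}\label{lem:data}
For every $v\in(0,\mu(M))$ and $\e>0$ there is a non-constant $u_0\in C_c^\infty(M)$, with $0\leq u_0\leq1$, such that
\[
\Big|\int u_0\,d\mu-v\Big|\leq\e,\qquad\int|\nabla u_0|\,d\mu\leq I(v)+\e,\qquad\int\U(u_0)\,d\mu\leq\e .
\]
\end{lemma}

\begin{proof}
We may assume that $\e$ is small. Choose $E$ with $|\mu(E)-v|<\e$ and $\Per(E)<I(v)+\e$. For a.e. $R$ we have $\Per(E\cap B_R(o))\leq\Per(E)+\frac d{dR}\mu(E\cap B_R(o))$, and the last term is integrable in $R$. So we may assume that $E$ is bounded. Mollification gives smooth functions with values in $[0,1]$ and supports in a fixed compact set, which converge to $1_E$ in $L^1$ and whose total variations converge to $\Per(E)$. Along this sequence $\int\U(u_0)\,d\mu\to0$ by dominated convergence.
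\end{proof}

\section{The differential inequality for the profile}\label{sec:profile}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $\psi$ touch $I$ from below at $v_0$, and set $p=\psi(v_0)=I(v_0)>0$. Necessarily $0<v_0<\mu(M)$. After multiplying by a cut-off function, we may assume that $\psi\in C_c^2(\rr)$ and that $0\leq\psi\leq I$ on the whole domain of $I$.

Fix $\gamma\in(0,1)$ and $\chi\in C_c^\infty((0,1))$ with $0\leq\chi\leq1$. For small $T>0$, take $u_0$ from Lemma \ref{lem:data} with $v=v_0$ and $\e=T^2$, and use the notation of Section \ref{sec:heat}. We consider times $t\in[\gamma T,T]$, so that $\tau$ is comparable to $\sqrt T$. The symbols $O$ and $o$ refer to $T\to0$. They are uniform in $t$ and depend only on $\psi$, $v_0$, $\gamma$, $\chi$ and $\kappa$. By \eqref{eq:BL} and stationarity,
\begin{equation}\label{eq:mass}
\int u\,d\mu=v_0+O(T^2),\qquad\int a\,d\mu\leq\int b\,d\mu\leq p+O(T).
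\end{equation}

\smallskip
\noindent{\bf Step 1. The level sets are almost optimal.}
Fix $t$, and for $s\in(0,1)$ let
\[
V(s)=\mu(\{u>s\})<+\infty,\qquad S(s)=\Per(\{u>s\})\geq\psi(V(s)).
\]
Then $\int_0^1V\,ds=\int u\,d\mu$ and, by the co-area formula, $\int_0^1S\,ds=e^{-\kappa t}\int a\,d\mu$. Consider the quantity
\[
\delta=\int(b-a)\,d\mu+\int_0^1\big(S-\psi(V)\big)ds .
\]
It is finite, and both integrands are nonnegative. By \eqref{eq:mass},
\begin{equation}\label{eq:delta}
\delta\leq p-\int_0^1\psi(V)\,ds+O(T).
\end{equation}

The map $u:M\to(0,1)$ pushes the measure $b\,\mu$ forward to $-\tau^{-1}\U\,dV$, where $dV$ is the Stieltjes measure of $V$. By the co-area formula, it pushes $a\,\mu$ forward to $e^{\kappa t}S\,ds$. Therefore
\begin{equation}\label{eq:dV}
-\frac{\U}{\tau}\,dV=\psi(V)\,ds+\omega,\qquad\|\omega\|\leq\delta+O(T),
\end{equation}
where $\omega$ is a signed measure on $(0,1)$ and $\|\omega\|$ is its total variation.

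We now integrate this relation. For a finite signed measure $\sigma$ on $(0,1)$, define $\mathcal R\sigma(s)=\int_{(1/2,s]}d\sigma/\U$ if $s\geq1/2$, and $\mathcal R\sigma(s)=-\int_{(s,1/2]}d\sigma/\U$ if $s<1/2$. Write $\|\cdot\|_q$ for the norm of $L^q(0,1)$. Fubini's theorem and \eqref{eq:U} give
\begin{equation}\label{eq:R}
\|\mathcal R\sigma\|_1\leq\int\frac{\min\{s,1-s\}}{\U(s)}\,d|\sigma|(s)\leq2\|\sigma\|,\qquad\mathcal R(ds)=h .
\end{equation}
Let $\xi$ be the function $\mathcal R(\psi(V)ds)$ minus its mean value. Since $\psi$ is bounded,
\begin{equation}\label{eq:xi}
\int_0^1\xi\,ds=0,\qquad|\xi|\leq(1+|h|)\sup\psi .
\end{equation}
Applying $\mathcal R$ to \eqref{eq:dV}, we get $V=V(1/2)-\tau\mathcal R(\psi(V)ds)-\tau\mathcal R\omega$. We subtract mean values and use \eqref{eq:mass} and \eqref{eq:R} to obtain
\begin{equation}\label{eq:V}
V=v_0-\tau\xi+\mathcal E,\qquad\|\mathcal E\|_1\leq4\tau\delta+O(T^{3/2}).
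\end{equation}
Since $\psi'$ and $\psi''$ are bounded, Taylor's formula and \eqref{eq:xi} give
\[
\int_0^1\psi(V)\,ds=\int_0^1\psi(v_0-\tau\xi)\,ds+O(\|\mathcal E\|_1)=p+O(T)+O(\sqrt T)\,\delta .
\]
Inserting this into \eqref{eq:delta} and absorbing the last term, we conclude that
\begin{equation}\label{eq:small}
\delta=O(T),\qquad\|\mathcal E\|_1=O(T^{3/2}).
\end{equation}

\smallskip
\noindent{\bf Step 2. Expansion of the perimeters.}
By \eqref{eq:R}, \eqref{eq:V} and \eqref{eq:small},
\[
\|\xi-ph\|_1\leq4\|\psi(V)-p\|_1=O(\sqrt T).
\]
By \eqref{eq:xi}, the norm $\|\xi-ph\|_4$ is bounded. Hence $\|\xi-ph\|_2=o(1)$ by interpolation, and $\int_0^1\xi^2ds=p^2+o(1)$. We expand $\psi(v_0-\tau\xi)$ to second order, using the uniform continuity of $\psi''$ and the bound \eqref{eq:xi} to control the remainder. This gives
\begin{equation}\label{eq:second}
\int_0^1S\,ds\geq\int_0^1\psi(V)\,ds=p+t\,p^2\psi''(v_0)+o(T).
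\end{equation}
The expansion to first order, together with $\|S-\psi(V)\|_1\leq\delta$, gives
\begin{equation}\label{eq:first}
\big\|S-p+\tau p\,\psi'(v_0)\,h\big\|_1=O(T).
\end{equation}
Finally, we insert \eqref{eq:second} at time $T$ into \eqref{eq:dissipation} and obtain
\begin{equation}\label{eq:balance}
Tp\,\big(\kappa+p\,\psi''(v_0)\big)+\frac1{n-1}\iint aH^2\leq o(T).
\end{equation}
Here and below, $\iint$ denotes integration over $M\times[\gamma T,T]$ with respect to $d\mu\,dt$. If $n=+\infty$, dividing by $Tp$ and letting $T\to0$ completes the proof. So let $n<+\infty$.

\smallskip
\noindent{\bf Step 3. The mean curvature of the level sets.}
By \eqref{eq:mass}, \eqref{eq:small} and Lemma \ref{lem:theta},
\begin{equation}\label{eq:gradtheta}
\iint b\,|\nabla\theta|=O(T^{5/4}).
\end{equation}
Differentiate the identity $|\nabla u|=e^{-\kappa t}\theta\,\U(u)/\tau$ in the direction $\nu$. Where $\nabla u\neq0$, this gives
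\begin{equation}\label{eq:Hformula}
\Delta_Yu=|\nabla u|H+\frac{e^{-\kappa t}}{\tau}\,\U'(u)\,\theta\,|\nabla u|+e^{-\kappa t}\,b\,\la\nabla\theta,\nu\ra .
\end{equation}
On the set where $\nabla u=0$ we have $\Hess u=0$ almost everywhere, and hence $\Delta_Yu=0$ almost everywhere. By \eqref{eq:dissipation}, \eqref{eq:gradtheta} and \eqref{eq:Hformula}, the function $\chi(u)\Delta_Yu$ is therefore integrable on $M\times[\gamma T,T]$. We claim that
\begin{equation}\label{eq:parts}
\iint\chi(u)\,\Delta_Yu=-\iint\chi'(u)\,|\nabla u|^2 .
\end{equation}

Suppose first that $Y=\nabla f$. For a.e. $t$, the vector field $\chi(u)\nabla u$ and its $f$-divergence are integrable. Testing against cut-off functions with uniformly bounded gradient, which exist by completeness, we see that this divergence has integral zero. This proves \eqref{eq:parts}.

Suppose next that $Y=X$, and let $\Xi(s)=\int_0^s\chi$. Then $0\leq\Xi(u)\leq u$, and $\Box\,\Xi(u)=-\chi'(u)|\nabla u|^2$ is bounded and integrable. By Lemma \ref{lem:comparison}, applied to $\pm\Xi(u)$, and by stationarity, the right-hand side of \eqref{eq:parts} equals
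\[
\int\Xi(u(T))\,d\mu-\int\Xi(u(\gamma T))\,d\mu .
\]
So does the left-hand side, because $\partial_t\Xi(u)=\chi(u)\Delta_Xu$. The claim is proved.

We multiply \eqref{eq:Hformula} by $\chi(u)$ and integrate. Using \eqref{eq:parts}, \eqref{eq:gradtheta} and once more $|\nabla u|=e^{-\kappa t}\theta\,\U(u)/\tau$, we find
\begin{equation}\label{eq:meanH}
\iint\chi(u)|\nabla u|H=-\int_{\gamma T}^T\frac{e^{-\kappa t}}{\tau}\Big(\int(\chi\U)'(u)\,\theta\,|\nabla u|\,d\mu\Big)dt+O(T^{5/4}).
\end{equation}
The function $(\chi\U)'$ is bounded and $(1-\theta)a\leq b-a$. By \eqref{eq:small}, removing the factor $\theta$ thus changes the inner integral by $O(T)$. By the co-area formula and \eqref{eq:first}, the inner integral equals
\[
\int_0^1(\chi\U)'S\,ds+O(T)=-\tau p\,\psi'(v_0)\int_0^1(\chi\U)'h\,ds+O(T)=\tau p\,\psi'(v_0)\,\bar\chi+O(T),
\]
where $\bar\chi=\int_0^1\chi\,ds$ and we used $\U h'=1$. Hence \eqref{eq:meanH} becomes
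\[
\iint\chi(u)|\nabla u|H=-(1-\gamma)\,Tp\,\psi'(v_0)\,\bar\chi+o(T).
\]

\smallskip
\noindent{\bf Step 4. Conclusion.}
By \eqref{eq:mass}, $\iint|\nabla u|\leq(1-\gamma)Tp+o(T)$. The Cauchy--Schwarz inequality and Step 3 then give
\[
\iint aH^2\geq(1-\gamma)\,Tp\,\psi'(v_0)^2\,\bar\chi^2-o(T).
\]
Insert this into \eqref{eq:balance}, divide by $Tp$ and let $T\to0$. We obtain
\[
\kappa+p\,\psi''(v_0)+(1-\gamma)\,\bar\chi^2\,\frac{\psi'(v_0)^2}{n-1}\leq0 .
\]
Letting $\gamma\to0$ and $\bar\chi\to1$ proves \eqref{eq:ODE}.
\end{proof}

\section{Geometric applications}\label{sec:geometry}

In this section $2\leq n<+\infty$, and we put $\alpha=\frac n{n-1}$ and $\beta=\frac{n-2}n\geq0$. For a positive $C^2$ function $\psi$,
\begin{equation}\label{eq:power}
\psi\psi''+\frac{(\psi')^2}{n-1}=\frac1\alpha\,(\psi^\alpha)^\beta\,(\psi^\alpha)'' .
\end{equation}
If $\mu(M)=1$, then $I(v)=I(1-v)$ and $I(0)=0$. Moreover, $I>0$ on $(0,1)$. Indeed, sets whose perimeters tend to zero subconverge in $L^1_{loc}$, and hence in $L^1$ since $\mu$ is finite. The limit has zero perimeter, so its measure is $0$ or $1$ because $M$ is connected.

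\subsection{Positive curvature}

\begin{proof}[Proof of Theorems \ref{th:B} and \ref{th:C}]
By Proposition \ref{prop:stationary}, $\mu$ is finite and stationary. We normalize it so that $\mu(M)=1$.

\smallskip
\noindent{\bf Step 1. The isoperimetric inequality.} We use an ODE comparison, as in \cite{Ba,NW}. Let $y=I^\alpha$ and $z=J_n^\alpha$. Since $J_n'(v_n(r))=(n-1)\cot r$, the function $J_n$ satisfies \eqref{eq:ODE} with equality for $\kappa=n-1$. That is, $z''=-nz^{-\beta}$. By Theorem \ref{th:A} and \eqref{eq:power}, for every $C^2$ function $\phi$,
\begin{equation}\label{eq:visc}
y-\phi\text{ has a local minimum at }v\in(0,1)\quad\Longrightarrow\quad\phi''(v)\leq-n\,y(v)^{-\beta}.
\end{equation}
Suppose that $y<z$ somewhere. Then, for some $\lambda\in(0,1)$, the lower semicontinuous function $y-\lambda z$ attains a negative minimum on $[0,1]$, necessarily at an interior point. There \eqref{eq:visc} gives $\lambda z^{-\beta}\geq y^{-\beta}\geq z^{-\beta}$, a contradiction. Hence $I\geq J_n$.

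\smallskip
\noindent{\bf Step 2. The diameter.} For $x\in M$, the co-area formula gives
\[
\frac d{dr}\mu(B_r(x))=\Per(B_r(x))\geq J_n\big(\mu(B_r(x))\big)\qquad\text{for a.e. }r>0 .
\]
So $v_n^{-1}(\mu(B_r(x)))$ has derivative at least $1$ as long as $\mu(B_r(x))<1$, and
\begin{equation}\label{eq:balls}
\mu(B_r(x))\geq v_n(r),\qquad0\leq r\leq\pi .
\end{equation}
In particular, $B_\pi(x)$ has full measure and is dense. Thus $\diam(M)\leq\pi$, and $M$ is compact.

\smallskip
\noindent{\bf Step 3. The volume when $n=m$.} In this case $Y=0$. So either $f$ is constant, or $X=0$ and $e^{-f}$ is harmonic on a compact manifold, hence again constant. Thus $\mu=\vol/\vol(M)$ and $\div X=0$. Letting $r\to0$ in \eqref{eq:balls} gives $\vol(M)\leq\vol(\sph^m)$.

Suppose that equality holds. With $\omega_m$ the volume of the Euclidean unit ball, we have
\[
\vol(B_r(x))=\omega_mr^m\Big(1-\frac{\Scal(x)}{6(m+2)}r^2+o(r^2)\Big),
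\]
so \eqref{eq:balls} gives $\Scal\leq m(m-1)$. The nonnegative tensor $\ric_X-(m-1)g$ has trace $\Scal-m(m-1)$, and therefore it vanishes. In particular, $\Scal$ is constant, and $\div(L_Xg)=-2\div\ric=0$. Pairing with $X$ and integrating by parts yields $L_Xg=0$. Hence $\ric=(m-1)g$, and $(M,g)$ is the unit sphere by the equality case of Bishop's theorem.

\smallskip
\noindent{\bf Step 4. The other equality cases.} By Step 3, it suffices in each case to show that $n=m$ and $\vol(M)=\vol(\sph^m)$.

If $d(x,x')=\pi$, the balls $B_r(x)$ and $B_{\pi-r}(x')$ are disjoint. Since $v_n(r)+v_n(\pi-r)=1$, equality holds in \eqref{eq:balls} for all $r$. Letting $r\to0$ gives the claim.

Suppose instead that $I(v_0)=J_n(v_0)$ for some $v_0\in(0,1)$. We first show that $w=y-z\geq0$ vanishes identically. If not, by symmetry we may assume that $w(v_1)>0$ with $v_0<v_1<1$. Choose $L>0$ with $L^2\geq n\beta z^{-\beta-1}$ on $[v_0/2,v_1]$, and let $\phi(v)=\e(e^{L(v-v_0)}-1)$, with $\e>0$ so small that $\phi(v_1)<w(v_1)$. Then $w-\phi$ is positive at both ends of this interval and vanishes at $v_0$. So it has an interior minimum at which $w\leq\phi$. There, \eqref{eq:visc} applied to $z+\phi$ gives
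\[
L^2(\phi+\e)=\phi''\leq n\,(z^{-\beta}-y^{-\beta})\leq L^2w\leq L^2\phi,
\]
which is absurd. Thus $I=J_n$. On a compact weighted manifold $I(v)$ is comparable to $v^{(m-1)/m}$ for small $v$, so $n=m$. For the normalized Riemannian measure of a compact manifold, P. B\'erard and D. Meyer \cite{BM} proved that
\[
I(v)\sim m\Big(\frac{\omega_m}{\vol(M)}\Big)^{1/m}v^{\frac{m-1}m}\qquad\text{as }v\to0 .
\]
Applying this to $M$ and to $\sph^m$ gives $\vol(M)=\vol(\sph^m)$.

This proves Theorem \ref{th:B}. Theorem \ref{th:C} is the case $\mu=\vol$, $Y=0$, $n=m$, together with Step 3.
\end{proof}

\subsection{Arbitrary lower bounds}

\begin{proof}[Proof of Theorem \ref{th:D}]
We may assume that $\kappa<0$. We start with a dimension-free bound, by the semigroup argument of Ledoux (cf. \cite{Le}). In the notation of Section \ref{sec:heat}, take $t=1$. The inequality $a\leq b$ says that $h(u)$ is Lipschitz with constant $\ell=e^{-\kappa}/\tau(1)$. Since $u$ attains its mean value $\bar v=\int u_0\,d\mu$, we have $u\leq s(\bar v)$, where $s(v)=\Phi(h(v)+\ell D)$. As $\U(s)/s$ is decreasing,
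\[
\int b\,d\mu\geq\bar v\,\Lambda(\bar v),\qquad\text{where}\quad\Lambda(v)=\frac{\U(s(v))}{\tau(1)\,s(v)} .
\]
By \eqref{eq:BL} and Lemma \ref{lem:data}, it follows that
\begin{equation}\label{eq:linear}
I(v)\geq v\,\Lambda(v),\qquad0<v<1 .
\end{equation}
The function $\Lambda$ is positive and continuous, depends only on $\kappa$ and $D$, and tends to $+\infty$ as $v\to0$.

Let $k=\sqrt{n|\kappa|}$, and fix $v_1=v_1(n,\kappa,D)\in(0,1/2)$ with $\Lambda(v_1)>2k$. Define an increasing bijection of $[0,+\infty)$ by
\[
\psi(v)=k\,v_1\big(x+x^{1+2/n}\big)^{1/\alpha},\qquad x=v/v_1 .
\]
Then $\psi(v_1)\leq2kv_1<I(v_1)$ and, by \eqref{eq:power},
\begin{equation}\label{eq:barrier}
\psi\psi''+\frac{(\psi')^2}{n-1}\geq\frac{k^2}{\alpha}\cdot\frac2n\Big(1+\frac2n\Big)\geq\frac{2k^2}n>-\kappa\qquad\text{on }(0,+\infty).
\end{equation}
We claim that $I\geq\psi$ on $[0,v_1]$. Otherwise, the upper semicontinuous function $v-\psi^{-1}(I(v))$, which is nonpositive at $0$ and at $v_1$, attains a positive maximum $\eta$ at some $v_0\in(0,v_1)$. Since $I(v_0)>0$, we have $v_0>\eta$, and $\psi(\,\cdot-\eta)$ touches $I$ from below at $v_0$. By \eqref{eq:barrier}, this contradicts Theorem \ref{th:A}. The stated inequality follows from the claim, from \eqref{eq:linear} on $[v_1,1/2]$, and from the symmetry of $I$.

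Integrating it as in \eqref{eq:balls}, we get $\mu(B_r(x))\geq\min\{(cr/n)^n,1/2\}$ for all $x$ and $r$. This bounds the number of disjoint balls of radius $r$, and precompactness follows from Gromov's criterion \cite{Gr}. When $n=m$ and $\mu=\vol/\vol(M)$, letting $r\to0$ gives $\vol(M)\leq\omega_m(m/c)^m$.
\end{proof}

\subsection{Potential theory of the $X$-Laplacian}
Theorem \ref{th:B} yields bounds for the non-symmetric operator itself. Following \cite{PPS}, for a compact subset $K$ of an open set $\Omega$, we let $\CAP_{X,\mu}(K,\Omega)$ be the infimum of $\int|\Delta_X\vp|\,d\mu$ over all $\vp\in C_c^\infty(\Omega)$ with $\vp\geq1$ near $K$.

\begin{corollary}\label{cor:potential}
Under the assumptions of Theorem \ref{th:B}, with $\mu(M)=1$, let $\Omega$ be a smooth domain with $\mu(\Omega)=v_n(R)<1$.
\begin{itemize}
\item[(a)] The principal Dirichlet eigenvalue of $-\Delta_X$ on $\Omega$ is at least that of the model operator $-\partial_r^2-(n-1)\cot r\,\partial_r$ on $[0,R)$.
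\item[(b)] The mean exit time, that is, the solution of $\Delta_Xu=-1$ in $\Omega$ with $u=0$ on $\partial\Omega$, satisfies $u\leq\int_0^{\mu(\Omega)}v\,J_n(v)^{-2}dv$.
\item[(c)] For every compact $K\subset\Omega$, one has $\CAP_{X,\mu}(K,\Omega)\geq2\big(\int_{\mu(K)}^{\mu(\Omega)}J_n(v)^{-2}dv\big)^{-1}$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:inv}, the principal eigenvalue $\lambda$ and its positive eigenfunction $u$ satisfy $\lambda\int u^2d\mu=\int|\nabla u|^2d\mu$. The conclusion follows by the symmetrization argument of \cite{BM}, which uses only \eqref{eq:LG} and the co-area formula.

(b) Let $V(s)=\mu(\{u>s\})$. By \eqref{eq:inv}, the weighted integral of $|\nabla u|$ over a regular level set $\{u=s\}$ equals $V(s)$. The co-area formula, the Cauchy--Schwarz inequality and \eqref{eq:LG} give $J_n(V)^2\leq-VV'$ almost everywhere. Divide by $J_n(V)^2$ and integrate over $0<s<\max u$.

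(c) By \cite[Proposition 4.8]{PPS}, $\CAP_{X,\mu}(K,\Omega)$ is at least twice the variational capacity of $(K,\Omega)$ with respect to $\mu$. By Maz'ya's inequality \cite{Gri} and \eqref{eq:LG}, the latter is at least $\big(\int_{\mu(K)}^{\mu(\Omega)}J_n^{-2}dv\big)^{-1}$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that our results do not follow from the symmetric theory applied to $(M,g,\mu)$.

\begin{example}[No lower bound on the curvature of $\mu$]\label{ex:negative}
Let $g_0$ be the round metric on $\sph^m$, $m\geq3$, and use normal coordinates at a point. For small $\e>0$, choose a smooth function $\eta$ supported in $\{|x|\leq\e^3\}$, equal to $1/\e$ near $0$, and such that
\[
0\leq\eta\leq1/\e,\qquad|x||\partial\eta|+|x|^2|\partial^2\eta|\leq\e .
\]
A slowly varying function of $\log|x|$ will do. Let $q=x_1^2-x_2^2$ and $q^*=2x_1x_2$, and define
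\[
g=e^{2\eta q}g_0,\qquad X=\frac{m-2}{\sqrt{\det g}}\,\big(\partial_2(\eta q^*)\,\partial_1-\partial_1(\eta q^*)\,\partial_2\big).
\]
Then $\div_gX=0$ and $|X|=O(\e^2)$. Since $q$ and $q^*$ are conjugate harmonic polynomials, the formula for a conformal change gives
\[
\ric_g=(m-1)g-(m-2)\,\eta\,\partial^2q+O(\e),\qquad\tfrac12L_Xg=(m-2)\,\eta\,\partial^2q+O(\e).
\]
Thus $\ric_X$ and, for fixed $n>m$, $\ric_{X,n}$ are both equal to $(m-1)g+O(\e)$. On the other hand, the invariant measure is $\vol_g$, and $\ric_g$ has the eigenvalue $-2(m-2)/\e+O(1)$ at the origin.
\end{example}

\begin{example}[Failure of doubling and splitting]\label{ex:doubling}
On $\rr\times\sph^{m-1}$, $m\geq3$, consider
\[
g=dr^2+w(r)^2g_{\sph^{m-1}},\qquad X=w^{1-m}\partial_r,\qquad w(r)=1+\frac{A}{1+e^{\e r}},
\]
with $A>0$. Then $\div X=0$, and the eigenvalues of $\ric_X$ are
\[
-(m-1)\Big(\frac{w''}w+\frac{w'}{w^m}\Big),\qquad(m-2)\frac{1-(w')^2}{w^2}-\frac{w''}w+\frac{w'}{w^m}.
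\]
Since $-\e A\leq w'<0$ and $|w''|\leq\e|w'|$, both are positive if $\e$ is small in terms of $A$ and $m$. The manifold contains a line but does not split. Moreover, if $r(x)=R$, then
\[
\frac{\vol(B_{2R}(x))}{\vol(B_R(x))}\longrightarrow\frac{(1+A)^{m-1}+3}{2}\qquad\text{as }R\to+\infty .
\]
So there is no doubling constant depending only on the dimension.
\end{example}

\begin{example}[Stationarity is needed]\label{ex:stationary}
On $M=\rr$, let
\[
W=1+\log^2(1+e^x),\qquad f=\log W,\qquad X=(f'+W)\,\partial_x .
\]
Then $d\mu=dx/W$ is $X$-invariant. Since $W\geq1$ is convex and $0<W'\leq W$, we have $\ric_X=f''+W'\geq0$. So $\Cd(0,\infty)$ holds. Define $x_v$ by $\mu([x_v,+\infty))=v$. A set of measure $v\in(0,+\infty)$ and finite perimeter has a leftmost essential boundary point, which lies in $(-\infty,x_v]$. As the density is decreasing, $I(v)=1/W(x_v)$. This is positive and asymptotic to $v^2$ as $v\to0$. Hence $I$ is not concave, and \eqref{eq:ODE} fails.
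\end{example}

We close with a natural source of divergence-free drifts.

\begin{example}[Weyl structures]
Let $\nabla^W$ be a Weyl connection on a closed conformal manifold of dimension $m\geq3$. By P. Gauduchon \cite{Gau}, the conformal class contains a metric $g$ such that $\nabla^Wg=-2\vartheta\otimes g$ with $\div\vartheta^\sharp=0$. Let $\ric^W$ be the symmetric part of the Ricci tensor of $\nabla^W$. For $X=-(m-2)\vartheta^\sharp$ one has
\[
\ric_X=\ric^W+(m-2)\big(|\vartheta|^2g-\vartheta\otimes\vartheta\big)\geq\ric^W .
\]
Hence Theorems \ref{th:C} and \ref{th:D} apply to the Gauduchon metric under lower bounds on $\ric^W$ alone, with no bound on the Lee form $\vartheta$.
\end{example}

\end{document}
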